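# Planes and axes of star polyhedra: exact eigenvalue counts for arbitrary angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trace formula behind the Cesàro–Fedorov relation requires every angle of the fundamental triangle to be a submultiple of π. We remove this restriction. On any spherical surface with cone points, and for every integer $k$, the number of Laplace eigenvalues up to $k(k+1)$ is a Riemann–Roch sum over the cone points plus the index of a finite Hermitian form. A Weyl law with an explicit, sharp-order remainder follows. For Schwarz triangles the rank of the form is controlled by the degrees of the reflection group, and the form vanishes for the great icosahedron and the great stellated dodecahedron. On branched coverings of genus zero, the contribution of a symmetry plane is found as the signature of a Grunsky matrix.

## 1. Introduction

Dowker [1] derived the Cesàro–Fedorov relation between the numbers of symmetry planes and axes by computing a ζ-function in two ways. In higher dimensions he went on to relate the Shephard–Todd coefficients to the geometry of the fundamental domain. Those geometrical relations have since been established in every dimension [2–5]. The spectral formula behind them has remained tied to angles $\pi/m$, and [1] leaves the stellated polytopes open for that reason. We treat this problem on the two-sphere.

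We recall what is to be generalised. On a Möbius triangle with angles $\pi/m_1,\pi/m_2,\pi/m_3$, take the Neumann and Dirichlet spectra together. Every eigenvalue is of the form $k(k+1)$, and the sum over axes gives its multiplicity as [6,7]

$$1-k+\sum_i\lfloor k/m_i\rfloor .\tag{1}$$

Let the reflection group have degrees $2,d_1,d_2$, so that there are $b_1=d_1+d_2-1$ planes and $g=d_1d_2$ rotations. Invariant theory gives the same multiplicity as the coefficient of $t^k$ in

$$\frac{1+t^{b_1}}{(1-t^{d_1})(1-t^{d_2})}.\tag{2}$$

The equality of (1) and (2) contains the Cesàro–Fedorov relation

$$2b_1(b_1-1)=g\,(m_1+m_2+m_3-3)\tag{3}$$

and all the higher relations of [1].

Our main result, (8), replaces (1) by a formula valid for arbitrary real angles, any number of vertices and any genus. It is proved in sections 4–6. Section 7 restores the connection with the degrees, section 8 deals with symmetry planes, and section 9 applies the results to the Kepler–Poinsot polyhedra.

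## 2. The geometry and earlier work

Let $X$ be a compact connected Riemann surface of genus $\gamma$. It carries a metric $\rho|dz|^2$ of curvature one on $X'=X\setminus\{p_1,\dots,p_n\}$, with cone angle $2\pi\alpha_i>0$ at $p_i$. This means that near $p_i$ there is a holomorphic coordinate $\zeta$ in which the metric is

$$\frac{4|dw|^2}{(1+|w|^2)^2},\qquad w=\zeta^{\alpha_i}.\tag{4}$$

We call $X$ a *cone surface*, and use the nonnegative Friedrichs Laplacian $\Delta$.

There are two main examples. The double of a spherical polygon with angles $\pi\alpha_i$ is a cone surface, and its spectrum is the union of the Neumann and Dirichlet spectra of the polygon. A branched covering of the round sphere is a cone surface with integer $\alpha_i$. Star polyhedra, projected from their centres, are of this second kind [8].

Most earlier work concerns the eigenvalue 2. Montiel and Ros [9] and Ejiri and Kotani [10] showed that a generic rational map of degree $\nu$ gives $2\nu-1$ eigenvalues below it. Xu and Zhu [11] and Karpukhin and Zhu [12] related its eigenfunctions on cone surfaces to meromorphic vector fields and quadratic differentials. Karpukhin's lower bound for the spectral index of harmonic spheres [13] applies to rational maps at every level $k$, through the Veronese immersion, but it is an inequality.

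The closest work is that of Lin, Wang and Xu [14], with the reverse comparison in [15]. They combine the classical ladder of $\bar\partial$-operators with Riemann–Roch. One consequence is that a two-sphere of curvature at least one has at most $k^2$ eigenvalues below $k(k+1)$. We use the same ladder. What we add is an exact account of how the cone points change the operator domains along it.

## 3. The counting formula

Write $N_k^<$ and $N_k^\le$ for the numbers of eigenvalues $<k(k+1)$ and $\le k(k+1)$, counted with multiplicity and including zero. Define

$$\chi_j=(2j+1)(1-\gamma)+\sum_i(\lfloor j\alpha_i\rfloor-j),\qquad L_k=\sum_{j=0}^k\chi_j ,$$

$$U_k=\sum_{j=1}^k\Big[(2j-1)(1-\gamma)+\sum_i(\lceil j\alpha_i\rceil-j)\Big].\tag{5}$$

Let $M_k$ be the finite-dimensional space of holomorphic $(k+1)$-differentials on $X'$ which near each $p_i$ have the form

$$\omega=\sum_\mu\omega_\mu w^\mu\Big(\frac{dw}{w}\Big)^{k+1},\qquad \mu\in\alpha_i^{-1}\mathbb Z,\quad\mu>0,\quad\mu\notin\{1,\dots,k\}.\tag{6}$$

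On it define the Hermitian form

$$\beta_k(\omega)={\rm fp}\int_X|\omega|^2\rho^{-k}\,dx\,dy .\tag{7}$$

The finite part, fp, is taken by removing the discs $|w|<\epsilon$, discarding negative powers of $\epsilon$ and letting $\epsilon\to0$. The powers that occur are $\epsilon^{2(\mu-k+l)}$ with $0\le l\le2k$. By (6) no exponent vanishes, so there are no logarithms. The positive index, negative index and nullity of a form are denoted by $n_+,n_-,n_0$.

We shall prove that, *for every cone surface and every integer $k\ge0$,*

$$\boxed{\;N_k^\le=L_k+n_+(\beta_k)+n_0(\beta_k),\qquad N_k^<=U_k-n_-(\beta_k)-n_0(\beta_k).\;}\tag{8}$$

In particular $N_k^\le\ge L_k$ and $N_k^<\le U_k$. These bounds involve only the genus and the angles.

If every $\alpha_i=1/m_i$, then $U_k=L_{k-1}$, and so

$$L_{k-1}\le N_{k-1}^\le\le N_k^<\le L_{k-1}.$$

There are thus no eigenvalues between the levels, and level $k$ has multiplicity $\chi_k$. For a triangle this is (1).

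The bounds also give a Weyl law. The area is $|X|=2\pi\big(2-2\gamma+\sum(\alpha_i-1)\big)$, and (5) yields

$$L_k\ge\frac{|X|}{4\pi}k(k+1)+(k+1)(1-\gamma-n),\qquad U_k\le\frac{|X|}{4\pi}k(k+1)-k(1-\gamma-n).$$

For $k(k+1)\le\lambda<(k+1)(k+2)$, the number $N(\lambda)$ of eigenvalues $\le\lambda$ lies between $L_k$ and $U_{k+1}$. Hence, *for every $\lambda\ge0$,*

$$\Big|N(\lambda)-\frac{|X|}{4\pi}\lambda\Big|\le\Big(1-\gamma+\sum_i\alpha_i\Big)(k+1),\qquad k\le\sqrt\lambda .\tag{9}$$

The round sphere gives equality at each of its eigenvalues.

## 4. The ladder

Let $T$ be the holomorphic tangent bundle. Sections $f\,\partial_z^j$ of $T^j$ have norm $\|f\|^2=\int|f|^2\rho^{j+1}dx\,dy$. The operator from $T^j$ to $T^{j+1}$ and its formal adjoint are

$$D_j=2\rho^{-1}\partial_{\bar z},\qquad D_j^\dagger=-2\rho^{-j-1}\partial_z\,\rho^{j+1}.$$

We have $D_0^\dagger D_0=\Delta$. Liouville's equation $2\partial\bar\partial\log\rho=-\rho$ gives

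$$D_jD_j^\dagger=D_{j+1}^\dagger D_{j+1}+2(j+1).\tag{10}$$

Let $\mathcal H_j$ be the completion of the smooth sections with compact support in $X'$ under the graph norm of $D_j$. For $j\ge1$, (10) shows that the graph norm of $D_{j-1}^\dagger$ is equivalent. Denote $D_j$ with domain $\mathcal H_j$ by $A_j$. Four facts are needed.

**(a)** *A bounded section, smooth on $X'$, belongs to $\mathcal H_j$ if $D_jf$ or $D^\dagger_{j-1}f$ is in $L^2$.* This follows on multiplying by logarithmic cut-offs at the $p_i$, whose Dirichlet integrals tend to zero.

**(b)** *$\mathcal H_j$ lies in every $L^p$, $p<\infty$, and embeds compactly in $L^2$.* Up to constants, $D_j$ and $D_{j-1}^\dagger$ are the two components of the covariant derivative. Kato's inequality therefore puts the length of $f$ in $H^1(X)$. The metric is bi-Lipschitz to a smooth one, so the $L^p$ bounds follow. With Rellich's theorem on compact subsets of $X'$ they give compactness.

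Let $\theta$ be a radial cut-off, equal to one near the cone point concerned, and put

$$\Sigma_j=\{(i,\mu):\ \mu\in\alpha_i^{-1}\mathbb Z,\ j<\mu<j+1\}.$$

**(c)** *The domain of $A_j^*$ is the direct sum of $\mathcal H_{j+1}$ and the span of the sections $\theta\,\bar w^{\mu-j-1}\partial_w^{j+1}$, $(i,\mu)\in\Sigma_j$.*

To see this, suppose that $h$ and $D_j^\dagger h$ are in $L^2$. By (b), $D_j^\dagger\mathcal H_{j+1}$ is closed. Its orthogonal complement consists of square-integrable holomorphic sections and is finite-dimensional. We can therefore find $h_0\in\mathcal H_{j+1}$ such that $D_j^\dagger(h-h_0)$ is smooth and compactly supported in $X'$.

Near $p_i$ it follows that $h-h_0=\rho^{-j-1}\sum_\mu c_\mu\bar w^{\mu-j-1}$, with $\mu>j$ by square integrability. The terms with $\mu\ge j+1$ lie in $\mathcal H_{j+1}$ by (a). The others are independent modulo $\mathcal H_{j+1}$ by (b). Multiplying one of them by a power series in $|w|^2$ with constant term one changes it by an element of $\mathcal H_{j+1}$, again by (a). This proves (c), and shows that the domain of $A_j^*$ also embeds compactly.

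**(d)** *The index of $A_j$ is $\chi_j$.* By (a) and (b), the kernel consists of the holomorphic sections with expansions $\sum f_\mu w^{\mu+j}\partial_w^j$, $\mu\ge-j$. These are the sections of $T^j(B)$, where $B=\sum(\lfloor j\alpha_i\rfloor-j)p_i$. The kernel of $A_j^*$ is conjugate to the space of $(j+1)$-differentials with exponents $\mu>j$, which is the Serre dual space. Riemann–Roch now gives (d).

Put $\Sigma=\Sigma_0\cup\dots\cup\Sigma_{k-1}$. Since $|\Sigma_j|=\sum_i\big(\lceil(j+1)\alpha_i\rceil-1-\lfloor j\alpha_i\rfloor\big)$, we have

$$U_k=\sum_{j<k}\chi_j+|\Sigma| .\tag{11}$$

## 5. Carrying the count up the ladder

Fix $k$, and set $c_j=k(k+1)-j(j+1)$ and $P_j=D_j^\dagger D_j-c_j$. By (10), $P_{j+1}=D_jD_j^\dagger-c_j$.

For each $(i,\mu)\in\Sigma$ define local sections near $p_i$ by

$$\phi_{k+1}=\rho^{-k-1}\bar w^{\mu-k-1},\qquad \phi_k=2^{-2k-1}\sum_{l=0}^{2k}\binom{2k}{l}\frac{w^l\bar w^{\mu-k+l}}{\mu-k+l},$$

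and by $\phi_j=c_j^{-1}D_j^\dagger\phi_{j+1}$ for $j<k$. Direct differentiation at $j=k$, followed by induction with (10), gives

$$D_j\phi_j=\phi_{j+1},\qquad D_j^\dagger\phi_{j+1}=c_j\phi_j,\qquad 0\le j\le k .$$

Each $\phi_j$ is $\bar w^{\mu-j}$ times a real power series in $|w|^2$. Applying $D_j$ multiplies the constant term by $(\mu-j)/2$, and the constant term of $\phi_{k+1}$ is nonzero. So none of these constant terms vanishes.

For $x\in\mathbb C^\Sigma$ let $\psi_j(x)$ be the corresponding linear combination of the $\theta\phi_j$. The remainders

$$a_j=D_j^\dagger\psi_{j+1}-c_j\psi_j,\qquad v_j=D_j\psi_j-\psi_{j+1}$$

are smooth and compactly supported in $X'$. Different exponents are orthogonal on circles, so

$$\tau_j(x)=\langle\psi_j,a_j\rangle+\langle\psi_{j+1},v_j\rangle$$

is a real diagonal form. On $\mathcal H_j\oplus\mathbb C^\Sigma$ define

$$F_j(f,x)=\|A_jf+v_j\|^2-c_j\|f\|^2+2{\rm Re}\langle f,a_j\rangle+\tau_j .\tag{12}$$

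Using $P_j\psi_j=a_j+D_j^\dagger v_j$, this becomes

$$F_j(f,x)=\|A_jf\|^2-c_j\|f\|^2+2{\rm Re}\langle f,P_j\psi_j\rangle+\langle\psi_j,P_j\psi_j\rangle .\tag{13}$$

By (a), $\psi_0\in\mathcal H_0$. Thus $F_0(f,x)$ is the form of $\Delta-k(k+1)$ evaluated on $f+\psi_0(x)$, and

$$n_-(F_0)=N_k^<,\qquad n_0(F_0)=N_k^\le-N_k^<+|\Sigma| .\tag{14}$$

For $j<k$ introduce the dual form on ${\rm Dom}\,A_j^*\oplus\mathbb C^\Sigma$,

$$F_j'(h,x)=c_j^{-1}\|A_j^*h+a_j\|^2-\|h\|^2+2{\rm Re}\langle h,v_j\rangle+\tau_j .\tag{15}$$

The lemma in the appendix, together with (d), gives

$$n_-(F_j)=n_-(F_j')+\chi_j,\qquad n_0(F_j)=n_0(F_j').$$

Since $P_{j+1}\psi_{j+1}=D_ja_j+c_jv_j$, expansion of (15) gives

$$c_jF_j'=\|A_j^*h\|^2-c_j\|h\|^2+2{\rm Re}\langle h,P_{j+1}\psi_{j+1}\rangle+\langle\psi_{j+1},P_{j+1}\psi_{j+1}\rangle .$$

By (c), we can write $h=f+\psi_{j+1}(y)$ uniquely, with $f\in\mathcal H_{j+1}$ and $y\in\mathbb C^{\Sigma_j}$. The section $A_j^*\psi_{j+1}(y)=c_j\psi_j(y)+a_j(y)$ is bounded, because $\mu>j$, and so lies in $\mathcal H_j$. We may therefore integrate by parts without boundary terms. Comparison with (13) yields

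$$c_jF_j'\big(f+\psi_{j+1}(y),x\big)=F_{j+1}(f,x+y).$$

Hence $F_j'$ has the negative index of $F_{j+1}$, and $|\Sigma_j|$ more null directions. Summing over $j$ and using (14),

$$N_k^<=\sum_{j<k}\chi_j+n_-(F_k),\qquad N_k^\le-N_k^<=n_0(F_k).\tag{16}$$

## 6. The top of the ladder

Now $c_k=0$. We drop the index $k$ from $A,a,v,\tau$, and put $K=\ker A$ and $Y=\ker A^*$.

The component of $f$ in $K$ enters (12) only through the pairing $\langle f,a(x)\rangle$ between $K$ and $\mathbb C^\Sigma$. Let this pairing have rank $s$, left kernel $Z_k$ and right kernel $S$. Then $F_k$ splits into three parts: $s$ hyperbolic planes, $\dim Z_k$ null directions, and its restriction to $f\perp K$, $x\in S$.

For $x\in S$ there is a unique $h\perp Y$ with $A^*h=-a(x)$. Write $v=v'+v''$, with $v'\perp Y$ and $v''\in Y$. Completing the square in (12),

$$F_k=\|Af+v'-h\|^2+\kappa(x),\qquad \kappa(x)=\|v\|^2+\tau-\|v'-h\|^2 .$$

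Since $A$ maps the complement of $K$ bijectively onto $Y^\perp$,

$$n_-(F_k)=s+n_-(\kappa),\qquad n_0(F_k)=\dim Z_k+n_0(\kappa).\tag{17}$$

It remains to identify $\kappa$. For $x\in S$ and $y\in Y$, the section

$$\Psi=\psi_{k+1}(x)+h+y$$

satisfies $D_k^\dagger\Psi=0$. Hence $\Psi=\rho^{-k-1}\bar\omega$ with $\omega$ holomorphic. The exponents of $\omega$ either come from $\Sigma$ or exceed $k$, so $\omega\in M_k$. Every element of $M_k$ arises exactly once in this way. Therefore

$$\dim M_k=|\Sigma|-s+\dim Y,\qquad\beta_k(\omega)={\rm fp}\,\|\Psi\|^2 .\tag{18}$$

Now integrate $\psi_{k+1}=D_k\psi_k-v$ by parts. The boundary terms on $|w|=\epsilon$ are combinations of the nonzero powers $\epsilon^{2(\mu-k+l)}$, so their finite parts vanish. We obtain

$${\rm fp}\langle\psi_{k+1},\Psi\rangle=-\langle v,\Psi\rangle,\qquad {\rm fp}\,\|\psi_{k+1}\|^2=\langle\psi_k,a\rangle-\langle v,\psi_{k+1}\rangle .$$

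Substitution into the expansion of $\|h+y\|^2=\|\Psi-\psi_{k+1}\|^2$ gives

$$\beta_k(\omega)=\|h+y\|^2-2{\rm Re}\langle v,h+y\rangle-\tau=\|y-v''\|^2-\kappa(x).$$

Thus $n_-(\kappa)=n_+(\beta_k)-\dim Y$ and $n_0(\kappa)=n_0(\beta_k)$.

Insert these values in (16) and (17). Because $s+\dim Z_k-\dim Y=\chi_k$, the first equation of (8) follows. The second follows from (11) and (18). This completes the proof.

We have also found that

$$N_k^\le-N_k^<=\dim Z_k+n_0(\beta_k),\qquad \dim M_k=U_k-L_k+\dim Z_k .\tag{19}$$

The space $Z_k$ has a simple description. For $f=\sum f_\mu w^{\mu+k}\partial_w^k\in K$, the pairing with the basis vector $(i,\mu)$ is

$$-2\int f\,w^{\mu-k-1}\partial_{\bar w}\theta\,dx\,dy,$$

which is a nonzero multiple of $f_{-\mu}$. So $Z_k$ consists of the holomorphic sections of $T^k$ on $X'$ which near each cone point satisfy

$$f=(\text{a polynomial in }w)+O(|w|^k).\tag{20}$$

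## 7. Axes and degrees

Continuing a local isometry from $X'$ to the sphere produces a monodromy group of rotations. Let $I_k$ be the dimension of the space of spherical harmonics of degree $k$ that are invariant under this group. Let $m_i$ be the denominator of $\alpha_i$, infinite if $\alpha_i$ is irrational. Put

$$\delta_k=I_k+U_k-L_k=I_k-(2k+1)(1-\gamma)+\sum_i\big(k-\lfloor k/m_i\rfloor\big).\tag{21}$$

We claim that *the rank of $\beta_k$ is at most $\delta_k$.*

For $f\in Z_k$ set $u=D_0^\dagger\cdots D_{k-1}^\dagger f$. By (10), $P_0u=0$ and $D_{k-1}\cdots D_0u=c_0\cdots c_{k-1}f$, so the map $f\mapsto u$ is injective.

In a stereographic coordinate, $u$ is a polynomial of degree at most $k$ in $\bar w/(1+|w|^2)$. Its coefficients are constant multiples of $\partial_w^lf$, $l\le k$. By (20), both $u$ and $D_0u$ are bounded, so $u$ is an eigenfunction. These eigenfunctions form a space $E$ of dimension $\dim Z_k$.

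If $u\in E\cap\bar E$, then $(1+|w|^2)^ku$ has degree at most $k$ in each of $w$ and $\bar w$. Locally $u$ therefore agrees with an eigenfunction on the whole round sphere, that is, with a spherical harmonic. This harmonic is invariant under the monodromy, so $\dim(E\cap\bar E)\le I_k$.

The multiplicity is consequently at least $2\dim Z_k-I_k$. By (19), $n_0(\beta_k)\ge\dim Z_k-I_k$, and the claim follows.

In particular, *if $\delta_k=0$ the form vanishes, and no integral is needed:*

$$N_k^<=U_k-e_k,\qquad N_k^\le=L_k+e_k,\qquad e_k=\dim M_k=\dim Z_k-I_k .\tag{22}$$

Now take a Schwarz triangle, one whose side reflections generate a finite group. The monodromy of its double is the rotation subgroup, so $I_k$ is generated by (2). Sum (21) against $e^{-(2k+1)x}$ to get

$$\frac{2\sinh x\,\cosh b_1x}{\sinh d_1x\,\sinh d_2x}+\coth x-\sum_i\coth m_ix=4\sinh x\sum_{k\ge0}\delta_k\,e^{-(2k+1)x}.\tag{23}$$

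This is the relation between planes and axes for a Schwarz triangle. The coefficient of $x$ on the left is

$$\frac13\Big[\frac{2b_1(b_1-1)}g-\Big(\sum_im_i-3\Big)\Big].$$

When every $\delta_k$ vanishes we recover (3), and the later coefficients give the higher relations. In general the two sides of Dowker's identity differ by the nonnegative integers $\delta_k$, which bound the rank of the form in (8).

## 8. Branched coverings and symmetry planes

For a covering of degree $\nu$ we have $I_k=2k+1$. The Riemann–Hurwitz formula turns (5) into

$$L_k=\nu k(k+1)+(k+1)(1-\gamma),\qquad U_k=\nu k(k+1)-k(1-\gamma),$$

so that $\delta_k=(2k+1)\gamma$.

Suppose that $\gamma=0$, so that the covering is a rational map $w=R(z)$. Number the eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Then (22) says that

$$\lambda_l=k(k+1)\quad\Longleftrightarrow\quad|\,l-\nu k(k+1)\,|\le k+e_k .\tag{24}$$

The integer $e_k$ can be read from one matrix. After a rotation and a change of $z$, the poles $z_1,\dots,z_\nu$ of $R$ are finite and simple. Let $z_i(w)$ be the local inverses of $R$ near $w=\infty$. Their Grunsky coefficients [16] are defined by

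$$\log\frac{z_i(w)-z_j(w')}{(1/w-1/w')^{\delta_{ij}}}=-\sum_{a,b\ge0}G_{ia,jb}\,w^{-a}w'^{-b}.$$

Let $G$ be the symmetric $\nu k\times\nu k$ matrix obtained by taking $1\le a,b\le k$.

The Faber functions $\Phi_{ia}(z)$ are the coefficients of $w^{-a}$ in $-\log(z-z_i(w))$. They are rational, with their only pole at $z_i$. For $x\in\mathbb C^{\nu k}$ put $\Phi_x=\sum x_{ia}\Phi_{ia}$. Near $z_j$,

$$\Phi_x=\sum_{b\le k}\frac{x_{jb}}b\,w^b+{\rm const}+\sum_{b\ge1}\Big(\sum_{i,a}G_{ia,jb}\,x_{ia}\Big)w^{-b}.\tag{25}$$

If $f\,\partial_w^k\in Z_k$, then $\partial_w^kf$ is bounded at the branch points, by (20). At the poles it is $O(w^k)$ and has no terms $w^{-1},\dots,w^{-k}$. It is therefore $\Phi_x+{\rm const}$ with $Gx=0$.

Conversely, such a function can be integrated $k$ times with respect to $w$, since there are no residues and the genus is zero. The result satisfies (20). Hence $\dim Z_k=k+1+\dim\ker G$, and

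$$e_k=k(\nu-1)-{\rm rank}\,G .\tag{26}$$

For $z^\nu$ the space $M_k$ is zero. The entries of $G$ are rational in the poles and residues of $R$, so $e_k=0$ for generic $R$.

We turn to the planes. Let $R$ have real coefficients and $r$ real poles. The normalisation above can be made by real transformations. Write $\bar\imath$ for the label of the pole $\bar z_i$, and let $G_{\mathbb R}$ be the real quadratic form $x^TGx$ on the vectors with $x_{\bar\imath a}=\overline{x_{ia}}$.

*The numbers of Neumann and Dirichlet eigenvalues below $k(k+1)$, on the half-surface ${\rm Im}\,z>0$, are*

$$N^{<}_{k,{\rm N}}=\tfrac12k(\nu k+r)+n_+(G_{\mathbb R}),\qquad N^{<}_{k,{\rm D}}=\tfrac12k(\nu k-r)+n_-(G_{\mathbb R}).\tag{27}$$

The proof uses the dilation $R\to\epsilon R$, a device employed at the eigenvalue 2 in [9,10,17]. The space $Z_k$ does not depend on $\epsilon$. By (22), neither does the multiplicity of $k(k+1)$. The even and odd multiplicities are upper semicontinuous and have a constant sum, so each is constant. The two counts in (27) are then constant too, and we may take $\epsilon$ small.

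Cut $X$ along $|R|=\ell$, where $\ell$ is large and fixed. The region $|R|>\ell$ consists of $\nu$ caps, each a round sphere with a small disc removed. The Dirichlet eigenvalues of a cap tend to those of the sphere strictly from above. So each cap has $k^2$ eigenvalues below $k(k+1)$ and none equal to it.

On a real cap, $k(k+1)/2$ of these are even and $k(k-1)/2$ are odd. A conjugate pair of caps supplies $k^2$ of each kind. This accounts for the first terms in (27).

Eliminating the caps leaves a form on real functions on the core $|R|\le\ell$,

$$Q_\epsilon(u)=\int\big(|\nabla u|^2-k(k+1)u^2\big)\,dA_\epsilon+2\pi\sum_{i,m}\Lambda_m(\epsilon)\,|\hat u_{im}|^2 .$$

Here $\hat u_{im}$ are the Fourier coefficients on the $i$-th boundary circle. With $t=\log(\epsilon|w|)$, the number $\Lambda_m$ is $-y'/y$ at $t=\log\epsilon\ell$, where $y(t)$ is the radial solution regular on the cap. Explicitly,

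$$y=P_k^{|m|}(\tanh t)\quad(|m|\le k),$$

$$y=e^{-|m|t}\,{}_2F_1\Big(-k,k+1;1-|m|;\frac{1+\tanh t}2\Big)\quad(|m|>k).$$

As $\epsilon\to0$, $\Lambda_m\to-|m|$ in the first case. In the second, $\Lambda_m-|m|\to0$ uniformly in $m$. The area density on the core also tends uniformly to zero. So $Q_\epsilon$ converges in norm on $H^1$ to a form $Q_0$, which is coercive up to a compact term.

On the functions with $\hat u_{im}=0$ for $1\le|m|\le k$, the form $Q_0$ is coercive modulo constants. Their $Q_0$-orthogonal complement consists of the harmonic functions that continue over the caps with poles of order at most $k$ and no logarithms. These are $u={\rm Re}\,\Phi_x+{\rm const}$. Green's formula and (25) give

$$Q_0(u)=-2\pi\Big[{\rm Re}\,x^TGx+\sum_j\sum_{b\le k}b\,\ell^{-2b}\,|(Gx)_{jb}|^2\Big].$$

Both terms descend to $\mathbb C^{\nu k}/\ker G$, where the first is nondegenerate. For $\ell$ large, the second therefore does not affect the inertia.

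The nullity of $Q_0$ is $1+2\dim\ker G=2k+1+2e_k$, which equals that of $Q_\epsilon$. Hence the negative indices of $Q_0$ and $Q_\epsilon$ agree in each parity for small $\epsilon$. Even functions have $x_{\bar\imath a}=\overline{x_{ia}}$ and contribute $n_+(G_{\mathbb R})$. Odd functions correspond to $i$ times such vectors and contribute $n_-(G_{\mathbb R})$. This proves (27).

As a check, take $R=1/(z-1)+1/(z+1)$ and $k=1$. Then

$$G=\frac14\begin{pmatrix}1&-1\\-1&1\end{pmatrix},$$

and (27) gives three Neumann eigenvalues below 2 and no Dirichlet ones. The half-surface is a doubly covered hemisphere, for which separation of variables gives $0,\tfrac34,\tfrac34$, all Neumann.

## 9. The Kepler–Poinsot polyhedra

The great icosahedron $\{3,\frac52\}$ and the great stellated dodecahedron $\{\frac52,3\}$ project to the same covering, of degree 7 and genus 0 [8]. By (24),

$$\lambda_l=k(k+1)\qquad\text{for}\quad 7k^2+6k-e_k\le l\le7k^2+8k+e_k ,$$

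and for no other $l$.

The covering is the icosahedrally equivariant map

$$R=\frac{z^2(z^5-7)}{7z^5+1},$$

known in another orientation from Skyrmion theory [18]. Its critical points are $\infty$ and the zeros of $z(z^{10}+11z^5-1)$, the twelve vertices. After the real rotation $w\to(1+w)/(1-w)$, its poles are the roots of $z^7-7z^5-7z^2-1$. Equation (26) then gives $e_k$. The difference of the two counts in (27) is the trace, on the eigenfunctions below $k(k+1)$, of the reflection in any one of the fifteen planes.

The characteristic triangle has $\alpha=(\frac12,\frac13,\frac25)$. Its denominators are those of the icosahedral Möbius triangle, so every $\delta_k$ vanishes. The Neumann and Dirichlet eigenvalues up to $k(k+1)$ together number exactly

$$N_k^\le=\sum_{j=0}^k\big(1-j+\lfloor j/2\rfloor+\lfloor j/3\rfloor+\lfloor 2j/5\rfloor\big)+e_k .\tag{28}$$

Here $e_k$ is the dimension of the space (6) for the triangle. The conditions at the first two vertices alone give

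$$e_k\le\max\big(0,\ k-1-\lfloor k/2\rfloor-\lfloor k/3\rfloor\big).$$

This is zero for $k\le4$ and for $k=6$. It follows that there is exactly one eigenvalue in each of $(6,12)$ and $(12,20)$, and no other in $(0,20]$. Also, 42 is a simple eigenvalue with exactly five eigenvalues below it.

The great dodecahedron and the small stellated dodecahedron have degree 3 and genus 4. Formula (8) applies with $L_k=3(k^2-1)$ and $U_k=3k(k+2)$. Their triangle has $\alpha=(\frac12,\frac15,\frac25)$, for which

$$\delta_k=\lfloor k/3\rfloor-\lfloor k/5\rfloor .$$

The right-hand side of (23) is then $\coth3x-\coth5x$, and the form (7) has to be retained.

## 10. Conclusion

The sum over axes continues to count eigenvalues when the angles are arbitrary, provided the count is made at the levels $k(k+1)$ and the finite correction in (8) is included. For coverings of genus zero this correction is algebraic, as is the contribution of a symmetry plane.

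We have not found the heat kernel on the branched coverings in closed form, and the individual eigenvalues between the levels are only bracketed. For a general polygon, (8) counts the Neumann and Dirichlet spectra together. The ladder depends on the complex structure, so the four-dimensional star polytopes remain open.

## Appendix

We prove the lemma used in section 5. Let $A$ be a closed, densely defined operator between Hilbert spaces $\mathcal X$ and $\mathcal Y$. Assume that the domains of $A$ and $A^*$ embed compactly. Let $c>0$, let $a\in\mathcal X$ and $v\in\mathcal Y$ depend linearly on a finite-dimensional variable $x$, and let $\tau(x)$ be a Hermitian form. Define $F$ and $F'$ as in (12) and (15). Then

$$n_-(F)=n_-(F')+{\rm ind}\,A,\qquad n_0(F)=n_0(F').$$

Expand in the singular vectors of $A$. A singular value $\sigma$ contributes

$$|\sigma f+v|^2-c|f|^2+2{\rm Re}\,f\bar a\quad\text{to }F,$$

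$$c^{-1}|\sigma h+a|^2-|h|^2+2{\rm Re}\,h\bar v\quad\text{to }F'.$$

If $\sigma^2>c$, completing the square in $f$, or in $h$, leaves the same remainder,

$$-\frac{|a|^2+c|v|^2+2\sigma\,{\rm Re}\,a\bar v}{\sigma^2-c}.$$

The remainders are summable, and the minimising vectors lie in the respective domains. These modes can therefore be removed and their remainders absorbed in $\tau$.

What is left is finite-dimensional. There $F$ and $F'$ are the Schur complements of

$$-c\|f\|^2-\|h\|^2+2{\rm Re}\big(\langle Af,h\rangle+\langle f,a\rangle+\langle h,v\rangle\big)+\tau$$

with respect to $h$ and $f$ respectively. Their nullities agree, and

$$n_-(F)+\dim\mathcal Y=n_-(F')+\dim\mathcal X .$$

The difference of these two dimensions is the index of $A$, which proves the lemma.
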